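\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\nolinenumbers
\hideLIPIcs

\title{Prefix Sorting DFAs: a Stack-Based Algorithm}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}
\keywords{Suffix Array, Deterministic Automata, Partition Refinement, Pattern Matching.}

\begin{document}

\maketitle

\begin{abstract}
The suffix array of a string has an analogue for DFAs, and building it amounts to sorting the smallest and the largest string reaching each state. Cotumaccio [ISAAC 2023] proved that, for an input-consistent DFA with $n$ states, this takes $O(n^2)$ time. His algorithm is recursive and is based on induced sorting.

We give a much shorter proof of this theorem. Our algorithm is a single loop that refines an ordered partition by examining one class at a time. Determinism makes each examination cost $O(n)$, and a stack keeps the number of examinations linear.
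\end{abstract}

\section{Introduction}

The \emph{suffix array} \cite{manber} lists the suffixes of a string in lexicographic order, and it underlies compressed indexes such as the FM-index \cite{fm}. The same idea has been carried over to Wheeler graphs \cite{gagie} and then to arbitrary automata \cite{cp}, where the sorted list becomes a partial order on the states.

For a deterministic finite automaton (DFA), this partial order is easy to describe. Among the infinite strings that can be read by walking backward from a state $v$, let $\min_v$ be the smallest and $\max_v$ the largest. Kim, Olivares and Prezza \cite{kim} showed that $u$ precedes $v \neq u$ exactly when $\max_u \preceq \min_v$. They also showed that the chain decomposition needed for indexing can be found in linear time once the minima and maxima have been sorted. The task is therefore to sort these strings and detect the ties, that is, to compute the \emph{min/max-partition} (Figure~\ref{fig:example}).

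\begin{figure}[h]
\centering
\begin{minipage}{0.5\textwidth}
\centering
\begin{tikzpicture}[->,>=stealth',semithick,auto]
\node[state] (1) at (0,0) {$1$};
\node[state] (3) at (1.7,0) {$3$};
\node[state] (4) at (3.4,0) {$4$};
\node[state] (2) at (5,0.9) {$2$};
\node[state] (5) at (5,-0.9) {$5$};
\draw (1) edge[bend left] node {$b$} (3);
\draw (3) edge[bend left] node {$a$} (1);
\draw (3) edge node {$b$} (4);
\draw (4) edge node {$a$} (2);
\draw (2) edge node {$c$} (5);
\draw (5) edge node {$b$} (4);
\end{tikzpicture}
\end{minipage}
\begin{minipage}{0.4\textwidth}
\centering
\begin{tabular}{|c|c|c|}
\hline
$v$ & $\min_v$ & $\max_v$ \\
\hline
$1$ & $(ab)^\omega$ & $(ab)^\omega$ \\
$2$ & $ab(ba)^\omega$ & $(abc)^\omega$ \\
$3$ & $(ba)^\omega$ & $(ba)^\omega$ \\
$4$ & $b(ba)^\omega$ & $(bca)^\omega$ \\
$5$ & $cab(ba)^\omega$ & $(cab)^\omega$ \\
\hline
\end{tabular}
\end{minipage}
\caption{A deterministic graph over $a \prec b \prec c$. Its min/max-partition records that $\min_1 = \max_1 \prec \min_2 \prec \max_2 \prec \min_3 = \max_3 \prec \min_4 \prec \max_4 \prec \min_5 \prec \max_5$.}
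\label{fig:example}
\end{figure}

Consider an input-consistent DFA with $n$ states and $m$ edges. Kim et al.\ \cite{kim} solve the problem in $O(mn)$ time by rounds of refinement, and in $O(n^2 \log n)$ time by doubling. Becker et al.\ \cite{becker} obtain $O(m \log n)$ by combining an ordered version of Paige and Tarjan's algorithm \cite{pt} with doubling. On dense graphs, neither paper gets below $n^2 \log n$.

Cotumaccio \cite{cot} reached $O(n^2)$ by generalizing Ko and Aluru's induced sorting \cite{ko}, and this is the only proof of the quadratic bound that we know. It divides the strings into three types, trims the graph, builds a smaller graph over a new alphabet and recurses. It then recovers the answer with one of two merging procedures, depending on which type is rarer.

In this paper, we show that plain partition refinement already runs in $O(n^2)$ time if the classes are examined in the right order. The algorithm has ten lines and treats minima and maxima together. Its analysis consists of four short lemmas and uses no result from the papers above. The bound is the same as in \cite{cot}: on sparse graphs the algorithm in \cite{becker} is still faster, and we do not address whether $O(m)$ time is possible.

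The proofs of the lemmas are collected in the appendix.

\section{Preliminaries}

\subsection{Relation with Previous Work}

We use the setting of \cite{cot}. Initial and final states are irrelevant to the problem, so we speak of deterministic graphs. A DFA whose states are all reachable is viewed as such a graph after its initial state receives a self-loop labeled with a new smallest character $\#$. Input consistency, defined below, is dropped in Section~\ref{sec:minmax}.

The ingredients of our algorithm have the following origins.
\begin{itemize}
\item Ordering nodes by their label, and then by the rank of their best predecessor, is the step of the $O(mn)$ algorithm in \cite{kim}, where it is applied to all nodes in every round. Ordered partitions are also refined in \cite{alanko,becker}.
\item Determinism is already used in \cite{cot} to bound by $O(n)$ the number of edges met in a backward exploration.
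\item The stack is modeled on the \emph{nearest-neighbor chain} algorithm for hierarchical clustering, due to Benz\'ecri \cite{benzecri} and Juan \cite{juan} (see also \cite{mullner}). That algorithm follows nearest-neighbor pointers until it finds two clusters to merge, and then resumes from what is left of the chain. Ours follows pointers until it finds a class to split.
\end{itemize}
Our contribution is to observe that this schedule applies to prefix sorting, and that it suffices for the quadratic bound.

\subsection{Notation and First Definitions}

Let $\Sigma$ be a finite alphabet with a total order $\preceq$, which we extend lexicographically to infinite strings. We work in the RAM model, and comparing two characters takes constant time.

A \emph{graph} $G = (V,E)$ is a finite directed graph with edges labeled by characters, such that:
\begin{enumerate}
\item every node has an incoming edge;
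\item the edges entering a node $v$ share one label $\lambda(v)$ (\emph{input consistency});
\item the edges leaving a node have pairwise distinct labels (\emph{determinism}).
\end{enumerate}
Thus we may regard $E$ as a subset of $V \times V$, and $|E| \le |V|^2$. If $(u,v) \in E$, then $u$ is a \emph{predecessor} of $v$.

Let $I_v$ be the set of all strings $\lambda(v_1)\lambda(v_2)\cdots$ such that $v_1 = v$ and $(v_{i+1},v_i) \in E$ for every $i \ge 1$. This set has a smallest element $\min_v$. Indeed, choose characters one at a time, always taking the smallest one that keeps the string a prefix of an element of $I_v$; the resulting infinite string is in $I_v$ by K\H{o}nig's lemma. Likewise, $I_v$ has a largest element $\max_v$.

An \emph{ordered partition} is a partition into nonempty \emph{classes}, together with a total order $<$ on the classes. The \emph{min/max-partition} of $V$ is the ordered partition of $V \times \{\min,\max\}$ obtained by associating $\min_v$ with $(v,\min)$ and $\max_v$ with $(v,\max)$, grouping the pairs with equal strings, and listing the groups by increasing string. We will prove the following.

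\begin{theorem}[Cotumaccio \cite{cot}]\label{thm:main}
Let $G = (V,E)$ be a graph. The min/max-partition of $V$ can be computed in $O(|V|^2)$ time.
\end{theorem}

As in \cite{cot}, it is convenient to place the minima and the maxima on separate graphs. A graph is \emph{two-sided} if its nodes are divided into two sets $V_{\min}$ and $V_{\max}$, possibly empty, with no edges between them. Put $\rho(v) = \min_v$ for $v \in V_{\min}$ and $\rho(v) = \max_v$ for $v \in V_{\max}$. Since $I_v = \bigcup_{(u,v) \in E} \lambda(v) I_u$, we have
\begin{equation}\label{eq:rec}
\rho(v) =
\begin{cases}
\lambda(v) \, \min\{\rho(u) \mid (u,v) \in E\} & \text{if } v \in V_{\min}, \\
\lambda(v) \, \max\{\rho(u) \mid (u,v) \in E\} & \text{if } v \in V_{\max}.
\end{cases}
\end{equation}
The \emph{$\rho$-partition} groups the nodes with equal $\rho$ and lists the groups by increasing $\rho$. The min/max-partition of a graph is exactly the $\rho$-partition of two disjoint copies of it, one on each side.

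\subsection{Our Approach}

In Sections~\ref{sec:split} and~\ref{sec:stack}, $G = (V,E)$ is a two-sided graph with $n$ nodes. We group the nodes by label, and then split classes until nothing can be split. There are fewer than $n$ splits, and examining a given class costs only $O(n)$ (Section~\ref{sec:split}).

The one difficulty is to \emph{find} a class that can be split, since trying all classes means scanning the whole graph. We will show that, with a stack, $3n$ examinations are enough for the entire computation (Section~\ref{sec:stack}).

\section{Splitting Classes}\label{sec:split}

\begin{definition}
An ordered partition $\mathcal{P}$ of $V$ is \emph{sound} if (i) nodes in the same class have the same label, and (ii) $\rho(u) \prec \rho(v)$ whenever the class of $u$ precedes the class of $v$.
\end{definition}

For example, grouping the nodes by label, in increasing order of label, gives a sound partition.

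\begin{definition}
Let $\mathcal{P}$ be an ordered partition of $V$, and let $v \in V$. Among the classes containing a predecessor of $v$, the \emph{parent} $p(v)$ is the first one if $v \in V_{\min}$, and the last one if $v \in V_{\max}$.

A class $D$ is \emph{stable} if all its nodes have the same parent, which we then denote by $p(D)$. To \emph{split} an unstable class $D$ is to replace it, at its position in $\mathcal{P}$, by the nonempty sets $\{v \in D \mid p(v) = C\}$, in increasing order of $C$.
\end{definition}

The parents used in a split are those before the split, and $D$ itself may be one of them. The next lemma says that any sequence of splits that makes all classes stable solves our problem.

\begin{lemma}\label{lem:sound}
Let $\mathcal{P}$ be sound.
\begin{enumerate}
\item Splitting an unstable class of $\mathcal{P}$ yields a sound partition.
\item If all classes are stable, then $\mathcal{P}$ is the $\rho$-partition.
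\end{enumerate}
\end{lemma}

We store $\mathcal{P}$ as a list of lists of nodes, and for each node we store the list of its predecessors. The edges entering a class all have the same label, so by determinism there are at most $n$ of them. This is the only place where we need determinism, and it gives the following bound.

\begin{lemma}\label{lem:cost}
Let $D$ be a class of a sound partition. In $O(n)$ time we can compute $p(v)$ for all $v \in D$, decide whether $D$ is stable, and split $D$ if it is not.
\end{lemma}

\section{Choosing the Next Class}\label{sec:stack}

A stable class can become unstable only when its parent is split. We therefore keep the classes known to be stable on a stack $S$, and we arrange that only the top of $S$ can have its parent outside $S$. Then splitting a class outside $S$ can affect no class in $S$ other than the top, which we simply pop. The result is Algorithm~\ref{alg:main}.

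\begin{algorithm}[h]
\caption{Computing the $\rho$-partition.}\label{alg:main}
\begin{algorithmic}[1]
\State $\mathcal{P} \gets$ the nodes grouped and ordered by label; \ $S \gets$ the empty stack
\While{some class of $\mathcal{P}$ is not in $S$}
  \If{$S$ is nonempty and $p(\mathrm{top}(S))$ is not in $S$} $D \gets p(\mathrm{top}(S))$
  \Else{} $D \gets$ any class not in $S$
  \EndIf
  \If{$D$ is stable}
    \State push $D$ onto $S$
  \Else
    \State split $D$
    \State pop $S$, unless it is empty
  \EndIf
\EndWhile
\State \Return $\mathcal{P}$
\end{algorithmic}
\end{algorithm}

For an example, take the graph in Figure~\ref{fig:example} with $V_{\min} = V$. We start from $\{1,2\} < \{3,4\} < \{5\}$. Suppose that we pick $\{1,2\}$ first. It is stable, so we push it and move to its parent $\{3,4\}$. Here $p(3) = \{1,2\}$ and $p(4) = \{3,4\}$, so we split this class into $\{3\} < \{4\}$ and pop $\{1,2\}$. When $\{1,2\}$ is examined again, it splits into $\{1\} < \{2\}$. From then on the algorithm only pushes singletons.

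The following invariant shows in particular that $p(\mathrm{top}(S))$ is always defined.

\begin{lemma}\label{lem:inv}
Whenever the loop condition is tested, $\mathcal{P}$ is sound, and the elements $D_1, \dots, D_k$ of $S$, from bottom to top, are distinct stable classes of $\mathcal{P}$ such that $p(D_i) \in \{D_1, \dots, D_{i+1}\}$ for every $i < k$.
\end{lemma}

Each pop is paid for by a split, which bounds the number of iterations.

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:main} stops after at most $3n$ iterations.
\end{lemma}

\section{Computing the min/max-partition}\label{sec:minmax}

We can now put the lemmas together. When Algorithm~\ref{alg:main} stops, every class is in $S$. By Lemma~\ref{lem:inv}, $\mathcal{P}$ is sound and all its classes are stable, so by Lemma~\ref{lem:sound} it is the $\rho$-partition.

As for the running time, we build the predecessor lists in $O(|E|) \subseteq O(n^2)$ time, and the initial partition in $O(n^2)$ time by insertion sort. Each class carries a bit telling whether it is in $S$. An iteration then consists of a scan of $\mathcal{P}$ and at most two applications of Lemma~\ref{lem:cost}, one to $\mathrm{top}(S)$ and one to $D$, so it takes $O(n)$ time. By Lemma~\ref{lem:count}, the total is $O(n^2)$.

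Hence the $\rho$-partition of any two-sided graph with $n$ nodes can be computed in $O(n^2)$ time. Applying this to two disjoint copies of a graph proves Theorem~\ref{thm:main}.

Finally, we recover the $O(m + n^2)$ bound of \cite{cot} for DFAs with $n$ states and $m$ edges that are not input-consistent, by the same reduction as in that paper. Here $I_v$ consists of the sequences of edge labels along the infinite backward walks from $v$. Take two copies of the graph. In the first, keep for each node only its incoming edges of smallest label; in the second, keep only those of largest label. This takes $O(m)$ time and produces a two-sided graph.

A walk spelling $\min_v$ always uses an incoming edge of smallest label, since otherwise we could divert it and spell a smaller string. Such a walk survives in the first copy, and deleting edges creates no new strings, so the first copy has the original minima. Symmetrically, the second copy has the original maxima. One run of Algorithm~\ref{alg:main} therefore gives the min/max-partition.

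\begin{thebibliography}{99}

\bibitem{alanko}
J.~Alanko, G.~D'Agostino, A.~Policriti, and N.~Prezza.
Wheeler languages.
\emph{Information and Computation}, 281, 2021.

\bibitem{becker}
R.~Becker, M.~C\'aceres, D.~Cenzato, S.-H.~Kim, B.~Kodric, F.~Olivares, and N.~Prezza.
Sorting finite automata via partition refinement.
In \emph{ESA 2023}, LIPIcs 274, article 15. arXiv:2305.05129.

\bibitem{benzecri}
J.-P.~Benz\'ecri.
Construction d'une classification ascendante hi\'erarchique par la recherche en cha\^ine des voisins r\'eciproques.
\emph{Les Cahiers de l'Analyse des Donn\'ees}, 7(2):209--218, 1982.

\bibitem{cot}
N.~Cotumaccio.
Prefix sorting DFAs: a recursive algorithm.
In \emph{ISAAC 2023}, LIPIcs 283, article 22.

\bibitem{cp}
N.~Cotumaccio and N.~Prezza.
On indexing and compressing finite automata.
In \emph{SODA 2021}. arXiv:2007.07718.

\bibitem{fm}
P.~Ferragina and G.~Manzini.
Indexing compressed text.
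\emph{Journal of the ACM}, 52(4):552--581, 2005.

\bibitem{gagie}
T.~Gagie, G.~Manzini, and J.~Sir\'en.
Wheeler graphs: a framework for BWT-based data structures.
\emph{Theoretical Computer Science}, 698:67--78, 2017.

\bibitem{juan}
J.~Juan.
Programme de classification hi\'erarchique par l'algorithme de la recherche en cha\^ine des voisins r\'eciproques.
\emph{Les Cahiers de l'Analyse des Donn\'ees}, 7(2):219--225, 1982.

\bibitem{kim}
S.-H.~Kim, F.~Olivares, and N.~Prezza.
Faster prefix-sorting algorithms for deterministic finite automata.
In \emph{CPM 2023}, LIPIcs 259, article 16. arXiv:2304.10962.

\bibitem{ko}
P.~Ko and S.~Aluru.
Space efficient linear time construction of suffix arrays.
\emph{Journal of Discrete Algorithms}, 3(2--4):143--156, 2005.

\bibitem{manber}
U.~Manber and G.~Myers.
Suffix arrays: a new method for on-line string searches.
\emph{SIAM Journal on Computing}, 22(5):935--948, 1993.

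\bibitem{mullner}
D.~M\"ullner.
Modern hierarchical, agglomerative clustering algorithms.
arXiv:1109.2378, 2011.

\bibitem{pt}
R.~Paige and R.~E.~Tarjan.
Three partition refinement algorithms.
\emph{SIAM Journal on Computing}, 16(6):973--989, 1987.

\end{thebibliography}

\appendix

\section{Proofs from Section \ref{sec:split}}

\noindent\textbf{Statement of Lemma \ref{lem:sound}.}
Let $\mathcal{P}$ be sound.
\begin{enumerate}
\item Splitting an unstable class of $\mathcal{P}$ yields a sound partition.
\item If all classes are stable, then $\mathcal{P}$ is the $\rho$-partition.
\end{enumerate}

\begin{proof}
For each node $v$, choose a predecessor $\hat v$ attaining the minimum or maximum in (\ref{eq:rec}). Then
\[
\rho(v) = \lambda(v)\,\rho(\hat v) \qquad\text{and}\qquad \hat v \in p(v).
\]
Indeed, if $v \in V_{\min}$, then a predecessor of $v$ in a class before that of $\hat v$ would have a smaller string than $\hat v$, by soundness. The case $v \in V_{\max}$ is symmetric.
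\begin{enumerate}
\item We only need to check the pairs separated by the split. Let $u$ and $v$ be in the same class, with $p(u) < p(v)$. By soundness, $\lambda(u) = \lambda(v)$ and $\rho(\hat u) \prec \rho(\hat v)$. Hence $\rho(u) \prec \rho(v)$.
\item If $u$ and $v$ are in the same class, then $\lambda(u) = \lambda(v)$, and by stability $\hat u$ and $\hat v$ are again in the same class. By induction on $j$, the strings of any two nodes in the same class agree on their first $j$ characters, so they are equal. The strings of different classes are in strictly increasing order by soundness. \qedhere
\end{enumerate}
\end{proof}

\noindent\textbf{Statement of Lemma \ref{lem:cost}.}
Let $D$ be a class of a sound partition. In $O(n)$ time we can compute $p(v)$ for all $v \in D$, decide whether $D$ is stable, and split $D$ if it is not.

\begin{proof}
Scan the partition, numbering the classes in order and recording for each node the number of its class. The edges entering $D$ have the same label, so by determinism they leave distinct nodes, and there are at most $n$ of them. One pass over these edges gives $p(v)$ for all $v \in D$. Bucket sorting $D$ by the number of the parent, which lies in $\{1, \dots, n\}$, tells whether $D$ is stable and produces its pieces in order. Each of these steps takes $O(n)$ time.
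\end{proof}

\section{Proofs from Section \ref{sec:stack}}

\noindent\textbf{Statement of Lemma \ref{lem:inv}.}
Whenever the loop condition is tested, $\mathcal{P}$ is sound, and the elements $D_1, \dots, D_k$ of $S$, from bottom to top, are distinct stable classes of $\mathcal{P}$ such that $p(D_i) \in \{D_1, \dots, D_{i+1}\}$ for every $i < k$.

\begin{proof}
The initial partition is sound, and splits preserve soundness by Lemma~\ref{lem:sound}. The claim about $S$ is trivial when $S$ is empty. Assume that it holds before an iteration, and note that the chosen class $D$ is not in $S$.
\begin{enumerate}
\item Suppose that $D$ is pushed. Then $\mathcal{P}$ does not change, and $D_{k+1} = D$ is stable. The only new condition, for $k \ge 1$, is $p(D_k) \in \{D_1, \dots, D_{k+1}\}$. It holds by the choice of $D$: either $p(D_k)$ was already in $S$, or $D = p(D_k)$.
\item Suppose that $D$ is split. The pieces of $D$ take its position in the order, so a node whose parent was not $D$ keeps its parent. For $i < k$, the class $p(D_i)$ is in $S$, so it is not $D$. Hence $D_1, \dots, D_{k-1}$ remain stable classes with unchanged parents. After the pop, these are the elements of $S$, and the required conditions (those with $i < k-1$) already held before. \qedhere
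\end{enumerate}
\end{proof}

\noindent\textbf{Statement of Lemma \ref{lem:count}.}
Algorithm~\ref{alg:main} stops after at most $3n$ iterations.

\begin{proof}
Consider the quantity $2|\mathcal{P}| + |S|$, where $|\mathcal{P}|$ is the number of classes. A push increases it by $1$. A split adds at least one class and is followed by at most one pop, so such an iteration also increases it by at least $1$. Since $|S| \le |\mathcal{P}| \le n$ by Lemma~\ref{lem:inv}, the quantity never exceeds $3n$.
\end{proof}

\end{document}
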